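\documentclass[floatfix, twoside, twocolumn, aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact relation between order book and price impact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The order book of a stock suggests a price impact that is much stronger
than the observed one and curved in the opposite direction. Weber and
Rosenow accounted for the difference with an empirical volume balance. We
derive the exact form of this balance for diffusive order books with
general depth profiles of placement and cancellation, and with a delayed
linear feedback of returns on limit orders. For steady trading, the volume
per unit return is an average over one effective depth profile. The impact
is concave for every cancellation profile if and only if the effective
profile is nondecreasing. For depth independent cancellation, we also prove
concavity for a random walk price in a finite time interval. In the
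multi-timescale latent order book, the exact balance replaces the published
impact exponent $5/8$ by $2/3$.
\end{abstract}

\maketitle

How many shares must be bought to raise the price of a stock by a given
amount? The answer determines the cost of trading and the way in which
demand becomes visible in prices. It is summarized by the price impact
function $I_{\rm market}(Q)=\langle G\rangle_Q$, the average return $G$ in
a time interval with signed market order volume $Q$. Empirically, this
function is concave for $Q>0$ \cite{Hasbrouck91,Plerou02,Patzelt18}.

Market orders trade against limit orders, which wait in the order book. If
$\rho_{\rm book}(\gamma)$ is their average density at a distance $\gamma$
from the log price, a frozen book absorbs the volume
$Q_{\rm book}(G)=\int_0^G\rho_{\rm book}\,d\gamma$. Weber and Rosenow
\cite{WR} found that the resulting virtual impact is convex and about four
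times too large. They recovered the observed impact by inverting
\begin{equation}
Q(G)=Q_{\rm book}(G)+Q_{\rm flow}(G)+Q_{\rm corr}(G),
\label{wr.eq}
\end{equation}
where the last two terms are the average inflow of limit orders and the
inflow stimulated by returns. Equation~(\ref{wr.eq}) counts all orders up
to the depth $G$ and none beyond it. It leaves out the other side of the
book, assumes stationary price changes, and does not say when the outcome
is concave.

Later studies developed dynamical theories. The latent order book
\cite{Toth11} is exactly solvable when it is linear and has no
cancellations \cite{Donier15}. For uniform placement, finite order
lifetimes were treated perturbatively, and a spectrum of lifetimes by a
scaling approximation \cite{BB18}. Stimulated refill was simulated in
\cite{Mastro14}, and a specific rule for displaying latent orders was
analyzed in \cite{Dall19}. Here, we calculate the volume exactly for any
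price trend, with general profiles of placement, cancellation and feedback.
We first obtain the exact counterpart of Eq.~(\ref{wr.eq}), together with a
sharp bound on what a book without feedback can absorb. We then prove our
main result, a sharp condition for concave impact. Finally, we remove the
assumption of stationary price changes and determine the large volume
impact in the model of \cite{BB18}.\\

{\bf Order book dynamics:} The log price follows $dp=v(t)\,dt+\sigma\,dW$,
where $W$ is a Brownian motion. The trend $v$ is deterministic, locally
integrable, and zero for $t<0$. The return is $G=p(T)-p(0)$. The depth
$\gamma>0$ of a limit order is its distance from $p$, and we neglect the
spread. Each limit price may be revised according to its own independent
Brownian motion. The depth thus diffuses, and we choose the unit of time
such that its variance grows at unit rate. Then $\sigma=1$ describes orders
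at rest \cite{BMP02}, and $\sigma=0$ describes the latent books of
\cite{Donier15,BB18}.

Orders are placed on both sides at a rate $s(\gamma)\ge0$, canceled at a
rate $\nu(\gamma)$, and executed on reaching $\gamma=0$. The volume $Q$ is
that of executed sell limit orders minus that of executed buy limit orders
in $[0,T]$. In addition, a price change $dp$ induces, after a delay $\tau$,
a net flow $k(\gamma,\tau)\,dp$ of sell orders and the opposite flow of buy
orders. Withdrawals count as negative volume. We define the integrated
feedback
\begin{equation}
R(\gamma,\tau)=\int_0^\tau d\tau'\int_0^\gamma d\gamma'\,k(\gamma',\tau')
\end{equation}
and take $R\ge0$, which expresses the anticorrelation observed in
\cite{WR}. The functions $s\not\equiv0$, $\nu$ and $R$ are smooth and, like
their derivatives, grow at most polynomially in $\gamma$. We require
$c(1+\gamma)^{-\alpha}\le\nu\le\nu_{\max}$ for some $c>0$ and
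$0\le\alpha<1$. Otherwise these functions are arbitrary.

The induced flow depends on past price changes, which are independent of
future ones. The average densities $\rho_+$ of sell orders and $\rho_-$ of
buy orders therefore obey the closed equations
\begin{align}
\partial_t\rho_\pm&=\tfrac12\rho_\pm''\pm v\rho_\pm'-\nu\rho_\pm+s\pm F',
\label{dyn.eq}\\
F(\gamma,t)&=\int_0^t v(t-\tau)\,\partial_\tau R(\gamma,\tau)\,d\tau ,
\nonumber
\end{align}
with $\rho_\pm(0,t)=0$. A prime denotes a derivative with respect to depth,
and we consider solutions of polynomial growth. The average signed volume
per unit time is $\frac12(\rho_+'-\rho_-')$ at $\gamma=0$. At $t=0$ both
densities equal the average book, which solves
$\frac12\rho_{\rm book}''-\nu\rho_{\rm book}+s=0$ as in
\cite{BMP02,Toth11}. If there are several classes of orders with different
parameters, their volumes add.\\

{\bf Exact volume balance:} Let $h_+(\gamma,t)$ be the probability that a
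sell order at depth $\gamma$ at time $t$ is executed by time $T$, and let
$h_-$ be the same probability for a buy order. Both equal one at $\gamma=0$
and decay faster than any power. Hence the weight
\begin{equation}
w=-(h_++h_-)'\quad\mbox{satisfies}\quad\int_0^\infty w\,d\gamma=2 .
\end{equation}
We find that {\it for every trend $v(t)$}
\begin{equation}
\langle Q\rangle=\int_0^T\!dt\int_0^\infty\!d\gamma\,
\big[v(t)\rho_{\rm book}(\gamma)+F(\gamma,t)\big]\,w(\gamma,t).
\label{balance.eq}
\end{equation}

To see this, subtract the average book from both densities. This does not
change the signed volume. The differences $\rho_\pm-\rho_{\rm book}$ vanish
at $t=0$ and solve Eq.~(\ref{dyn.eq}) with $s\pm F'$ replaced by
$\pm(v\rho_{\rm book}+F)'$. By linearity, a unit source at $(\gamma,t)$
adds $h_\pm(\gamma,t)$ to the volume executed on its side. Thus
$\langle Q\rangle$ is the integral of $(v\rho_{\rm book}+F)'(h_++h_-)$.
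Integration by parts gives Eq.~(\ref{balance.eq}), because
$\rho_{\rm book}$ and $F$ vanish at $\gamma=0$.

For a constant trend $v>0$ we have $F=vR(\gamma,t)$. Moreover $w\ge0$,
since an order at a larger depth must first survive the passage to any
smaller depth and then has less time left. Consequently,
\begin{equation}
\langle Q\rangle\le2\,\langle G\rangle\,\sup\,(\rho_{\rm book}+R).
\label{bound.eq}
\end{equation}
The factor two cannot be lowered. It is approached for $R=0$ and
$\rho_{\rm book}=1-e^{-\gamma/\ell}$ as $\ell\to0$, and this book has
$s>0$.

The balance also constrains $I_{\rm market}$ without any inversion. For
$\sigma>0$, a constant trend reweights the price paths by the Girsanov
factor $\exp[(vG-v^2T/2)/\sigma^2]$ \cite{KS}. Differentiating
Eq.~(\ref{balance.eq}) at $v=0$ and using
$\langle QG\rangle=\langle QI_{\rm market}(Q)\rangle$, we obtain for a
market without trend the sum rule
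\begin{equation}
\langle Q\,I_{\rm market}(Q)\rangle=\sigma^2\int_0^T\!dt\int_0^\infty\!
d\gamma\,(\rho_{\rm book}+R)\,w .
\label{sumrule.eq}
\end{equation}

In the normalized units of \cite{WR}, the published fit
$Q_{\rm book}=(G/1.22)^{1/1.19}$ has the slope $0.71$ at depth one, where
the book peaks. Without feedback, Eq.~(\ref{bound.eq}) then allows about
$1.4$ units of volume per unit return, whereas $2.5$ are reported at $G=2$.
If the measured curve is read as the response to a steady trend, a single
class of orders without feedback cannot reproduce both observations,
whatever $s$ and $\nu$ are.\\

{\bf Stationary price changes:} For a constant trend, the feedback can be
transformed away. Substitution shows that $\rho_\pm+R$ solves
Eq.~(\ref{dyn.eq}) with $F=0$ and with $s$ replaced by
\begin{equation}
s_{\rm eff}(\gamma,t)=s+\partial_tR+\nu R-\tfrac12R'' .
\label{seff.eq}
\end{equation}
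The same $R$ is added on both sides, so the signed volume is unchanged.
Stimulated refill is therefore equivalent to a latent book of density $R$.

We now consider the stationary state with $v>0$, in which $R$ has reached a
limit $R(\gamma)$. Let $m(v)$ be the signed volume per unit time. As in
\cite{WR}, we define $I_{\rm theory}(Q)$ by inverting $Q(G)=T\,m(G/T)$. For
$\sigma=0$, this is the return caused by trading at the steady rate $Q/T$.
The central quantity is the effective profile $r=s_{\rm eff}/\nu$,
\begin{equation}
r=\rho_{\rm book}+\frac{s-\nu\rho_{\rm book}}{\nu}
+\Big(R-\frac{R''}{2\nu}\Big).
\label{r.eq}
\end{equation}
Its three terms are the book, the average net flow, and the feedback, in
correspondence with Eq.~(\ref{wr.eq}).

The stationary execution probabilities solve
$\frac12h_\pm''\mp vh_\pm'=\nu h_\pm$. They are given by
$h_\pm=e^{\pm v\gamma}g$, where $g$ is the positive decaying solution of
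\begin{equation}
g''=(v^2+2\nu)\,g,\qquad g(0)=1 .
\label{g.eq}
\end{equation}
The decay rate $\kappa=-g'/g>0$ obeys $\kappa'=\kappa^2-v^2-2\nu$. It
satisfies $v\le\kappa\le\sqrt{v^2+2\nu_{\max}}$, since otherwise it would
turn negative or diverge at a finite depth. Define
\[
P(a)=g(a)\,[\cosh va+\kappa(a)\,v^{-1}\sinh va].
\]
Then $P(0)=1$, and Eq.~(\ref{g.eq}) gives
$-vP'=2\nu g\sinh va=\nu(h_+-h_-)$. Dividing by $vP$ and integrating, we
find
\begin{equation}
P(a)=\exp\Big[-\int_0^a\frac{2\nu(\gamma)\,d\gamma}
{v\coth v\gamma+\kappa(\gamma)}\Big].
\label{P.eq}
\end{equation}
By the lower bound on $\nu$, this function decreases to zero faster than
any power, and so does $h_\pm\le2P$. We may thus introduce a random depth
$Z$ with ${\rm Prob}(Z>a)=P(a)$. The volume rate
$m=\int\nu r\,(h_+-h_-)\,d\gamma$ becomes
\begin{equation}
m(v)=v\,\langle r(Z)\rangle=v\,r(0)+\int_0^\infty r'(a)\,vP(a)\,da .
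\label{m.eq}
\end{equation}
Hence $Q(G)=G\langle r(Z)\rangle$ is the exact form of Eq.~(\ref{wr.eq}).
The law $m=vs/\nu$, found in \cite{BB18} for constant $s$ and $\nu$, is the
case of constant $r$.\\

{\bf Shape of the price impact function:} When does the refill turn a
convex virtual impact into a concave actual one? Our main result is the
following.

{\it If $r$ is nondecreasing, then $m(v)$ is convex and
$I_{\rm theory}(Q)$ is concave on the whole positive axis. If $r$ is
nonincreasing, then $I_{\rm theory}$ is convex. Both properties are strict
unless $r$ is constant. Conversely, if a given $r$ makes $m$ convex for
every admissible cancellation rate $\nu(\gamma)$, then $r$ is
nondecreasing.}

We prove the direct statements here and the converse in the next section.
The steps leading to Eq.~(\ref{balance.eq}) give
$m=v\int(\rho_{\rm book}+R)\,w\,d\gamma$ in the stationary state, so $m>0$
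and $m(0)=0$. Such a function is strictly increasing if it is convex or
strictly concave, and its inverse has the opposite curvature. By
Eq.~(\ref{m.eq}), it is therefore enough to show that $vP(a)$ is strictly
convex in $v$ for every $a>0$.

The key step is that $\theta=v/\kappa$ is concave in $v$ at every depth. It
obeys the Riccati equation
\begin{equation}
-\theta'=f(v,\theta)\equiv v(1-\theta^2)-2\nu\theta^2/v .
\end{equation}
We first replace the decay of $g$ by the condition $g(L)=0$, which means
$\theta(L)=0$, and integrate from $L$ towards smaller depths. As
$f(v,0)>0>f(v,1)$, the solution stays in $[0,1)$. With subscripts denoting
partial derivatives, we have
\begin{align}
-\theta_v'&=f_\theta\,\theta_v+1-\theta^2+2\nu\theta^2/v^2,\\
-\theta_{vv}'&=f_\theta\,\theta_{vv}-4\theta\theta_v-2v\theta_v^2
-\frac{4\nu}{v}\Big(\theta_v-\frac{\theta}{v}\Big)^2 .
\end{align}
Each is a linear first order equation whose solution vanishes at $L$. For
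$\gamma<L$, the solution has the sign of the inhomogeneous term. The first
equation gives $\theta_v\ge0$, and the second then gives $\theta_{vv}\le0$.
The cutoff amounts to discarding orders that reach the depth $L$. As
$L\to\infty$, the truncated solutions of Eq.~(\ref{g.eq}) therefore
increase to $g$. Their derivatives converge as well, because they all solve
the same linear equation. Concavity is preserved in this limit.

Now write Eq.~(\ref{P.eq}) as
\begin{equation}
vP(a)=v\,e^{-N/v},\quad
N=\int_0^a2\nu\,\frac{\theta\tanh v\gamma}{\theta+\tanh v\gamma}\,d\gamma .
\end{equation}
For positive arguments, $xy/(x+y)$ is jointly concave and strictly
increasing in both. Since $\theta$ is concave and $\tanh v\gamma$ is
strictly concave in $v$, the function $N(v)$ is strictly concave. The map
$(v,N)\mapsto ve^{-N/v}$ is strictly decreasing in $N$. It is also jointly
convex, with second differential $v^{-1}e^{-N/v}(dN-N\,dv/v)^2$. Its
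composition with $N(v)$ is thus strictly convex, which completes the proof.

Convexity is preserved under addition, so the impact is concave for any
mixture of classes with nondecreasing profiles. The visible book may have
any shape. For example, take a humped book and
$R={\cal L}\gamma-\rho_{\rm book}$ with a constant
${\cal L}\ge\sup\rho_{\rm book}'$. Then $r={\cal L}\gamma$, and the actual
impact is strictly concave although the virtual one is convex beyond the
hump.\\

{\bf Impact exponent and converse:} Let $\Lambda(a)=\int_0^a\nu\,d\gamma$
and suppose that $\epsilon=\sqrt{\nu_{\max}}/v\le1$. The denominator in
Eq.~(\ref{P.eq}) lies between $2v$ and $2v+1/\gamma+\nu_{\max}/v$. For
$\gamma\ge1/\sqrt{\nu_{\max}}$ it is at most $2v(1+\epsilon)$, and smaller
depths contribute at most $\epsilon$ to $\Lambda/v$. Therefore
\begin{equation}
\frac{\Lambda(a)/v-\epsilon}{1+\epsilon}\le-\ln P(a)\le\frac{\Lambda(a)}{v}.
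\label{tail.eq}
\end{equation}
As $\epsilon\to0$, the variable $\Lambda(Z)/v$ becomes exponentially
distributed with unit mean. Its tails are uniformly exponential, so its
moments converge too.

Suppose that, at large depth, $\nu$ and $r$ are asymptotic to positive
multiples of $\gamma^{-\alpha}$ and $\gamma^\beta$ with $\beta\ge0$. Then
$Z$ scales as $v^{1/(1-\alpha)}$, and Eq.~(\ref{m.eq}) gives
$m\propto v^{1+\beta/(1-\alpha)}$. For large volumes,
\begin{equation}
I_{\rm theory}(Q)\propto Q^{\delta},\qquad
\delta=\frac{1-\alpha}{1-\alpha+\beta}.
\end{equation}
A linear profile thus yields the square root of \cite{Toth11,Donier15} only
for $\alpha=0$. The impact is more concave if distant orders live longer.

To prove the converse, suppose that $r(a)>r(b)$ for some $0<a<b$. Choose
disjoint intervals around $a$ and $b$ such that the infimum of $r$ on the
first exceeds its supremum on the second. Let $\chi_a,\chi_b\ge0$ be smooth
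functions of unit integral supported in these intervals, and set
$\nu=1+n^5\chi_a+n^7\chi_b$. For both $v_1=n^4$ and $v_2=n^6$ we have
$\epsilon\to0$ as $n\to\infty$. By Eq.~(\ref{tail.eq}), with probability
tending to one, $Z$ lies in the first interval for $v_1$ and in the second
for $v_2$. Beyond the second interval
$P(\gamma)\le2\exp[-(n+\gamma/n^6)/2]$ in both cases, so this region
contributes nothing to $\langle r(Z)\rangle$ in the limit. Hence
$m(v_1)/v_1>m(v_2)/v_2$ for large $n$. This is impossible for a convex
function with $m(0)=0$.\\

{\bf Returns in a finite time interval:} Over a few minutes, prices
resemble a random walk more than a steady trend. We therefore take
$\sigma>0$ and $v=0$, and study the volume $\langle Q\rangle_G$ conditioned
on the realized return. In this section $\nu$ is independent of depth,
although it may differ between classes. We allow for a prompt part
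$R_0(\gamma)=R(\gamma,0^+)$ of the feedback. It is defined as the limit of
short delays, in which Eq.~(\ref{seff.eq}) acquires a term $R_0\,\delta(t)$.

{\it If $\rho_{\rm book}+R_0$ and $s_{\rm eff}(\cdot,t)$, $0<t\le T$, are
nonnegative and nondecreasing in depth, then $\langle Q\rangle_G$ is
increasing and convex for $G>0$. Its inverse is a concave impact function,
whatever the length $T$ of the interval.}

We first remove the feedback. The Girsanov factor depends on the path only
through $G$. The average volume under a constant trend $v$ is therefore
$\langle Q\rangle_G$ averaged over a Gaussian with mean $vT$ and variance
$\sigma^2T$. By Eq.~(\ref{seff.eq}), the original model and the model with
source $s_{\rm eff}$ and no feedback have the same average volume for every
real $v$. Uniqueness of the two-sided Laplace transform shows that they
have the same $\langle Q\rangle_G$. We regard the initial book as placed at
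$t=0$.

Consider an order placed at time $t$. Let $u$ be the time until its
scheduled cancellation or until $T$, whichever comes first. It is
independent of all price paths. Let $X$ be the change of $p$ relative to
the limit price during this time. Given $G$ and $u$, the variable $X$ is
Gaussian with mean $Gu/T$ and variance $u-\sigma^2u^2/T$. The deviation of
the relative path from a straight line is a Brownian bridge. It is
uncorrelated with $X$ and $G$, and hence independent of them.

A Brownian bridge from $0$ to $x$ of duration $u$ reaches a level
$\gamma\ge\max(0,x)$ with probability $e^{-2\gamma(\gamma-x)/u}$
\cite{KS}. Place a unit density of orders at all depths larger than $a$ on
both sides. Given $X=x\ge0$, their signed executed volume is
\[
\Phi(x)=\int_a^\infty\!\big[\min(1,e^{-2\gamma(\gamma-x)/u})
-e^{-2\gamma(\gamma+x)/u}\big]d\gamma ,
\]
and $\Phi$ is odd by symmetry. Shifting $\gamma$ by $x$ in the first term
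when $x\ge a$, we obtain
\begin{equation}
\Phi(x)=\begin{cases}
2\int_a^\infty e^{-2\gamma^2/u}\sinh(2\gamma x/u)\,d\gamma,&x\le a,\\[3pt]
x-a+\int_0^ae^{-2\gamma(\gamma+x)/u}\,d\gamma,&x\ge a .
\end{cases}
\end{equation}
Both branches are convex for $x\ge0$. At $x=a$ they have the common slope
$1-\int_0^a(2\gamma/u)\,e^{-2\gamma(\gamma+a)/u}d\gamma$. Thus $\Phi$ is
increasing, and $\Phi_{xx}$ is odd and nonnegative for $x>0$.

These properties survive the average over $X$. If $\phi$ is a centered
Gaussian density and $\mu>0$, then
\[
\frac{d^2}{d\mu^2}\!\int\!\Phi(x)\phi(x-\mu)dx
=\!\int_0^\infty\!\!\Phi_{xx}[\phi(x-\mu)-\phi(x+\mu)]dx
\]
is nonnegative. If the variance vanishes, there is nothing to average. As
$\mu=Gu/T$ and the variance is independent of $G$, each step profile
contributes an increasing convex function of $G>0$. A nonnegative
nondecreasing profile is a positive superposition of steps with $a\ge0$.
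Integration over $a$, $u$ and $t$ proves the statement and gives
$\langle Q\rangle_G$ by quadratures. The example
$R={\cal L}\gamma-\rho_{\rm book}$ satisfies the hypotheses when the
feedback is prompt.\\

{\bf Liquidity on many time scales:} The latent book of Benzaquen and
Bouchaud \cite{BB18} has $\sigma=0$, no feedback, and a continuum of
classes with a common diffusion constant. Each class has constant rates
$\nu$ and $s_\nu$, and its average book is
\begin{equation}
\rho_\nu(\gamma)=(s_\nu/\nu)\big(1-e^{-\sqrt{2\nu}\,\gamma}\big).
\end{equation}
Here $\rho_{\rm book}=\int\rho_\nu\,d\nu$ includes latent orders, and we
assume that the total turnover $\frac12\rho_{\rm book}'(0)$ is finite. We
find that {\it for every spectrum $s_\nu$ and every nondecreasing price
path}
\begin{equation}
|Q-Q_{\rm book}(G)|\le3\,G\,\rho_{\rm book}(\sqrt T).
\label{multi.eq}
\end{equation}

For the proof, let $B$ be a standard Brownian motion. Let $M_\pm$ be the
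maximum of $B(t'-t)\pm[p(t')-p(t)]$ over times $t'$ between $t$ and the
earlier of $T$ and the cancellation time. Then
$h_\pm={\rm Prob}(M_\pm\ge\gamma)$, and by Eq.~(\ref{balance.eq}) a class
absorbs the volume
\begin{equation}
Q_\nu=\int_0^T\langle\rho_\nu(M_+)+\rho_\nu(M_-)\rangle\,dp(t).
\label{class.eq}
\end{equation}
Set $y=G-p(t)$, and let $Y_\pm$ be the maximum of $\pm B$ on $[0,T]$, whose
mean is $\sqrt{2T/\pi}$. The function $\rho_\nu$ is increasing, concave and
subadditive, so $\langle\rho_\nu(Y_\pm)\rangle\le\rho_\nu(\sqrt T)$. Since
$M_+\le y+Y_+$ and $M_-\le Y_+$, the integrand in Eq.~(\ref{class.eq}) is
at most $\rho_\nu(y)+2\rho_\nu(\sqrt T)$.

With probability at least $e^{-\nu T}$, independently of $B$, there is no
cancellation before $T$. In that case $M_+\ge\max(y-Y_-,0)$. The integrand
is thus at least $e^{-\nu T}\rho_\nu(y)-\rho_\nu(\sqrt T)$. We also have
$1-e^{-z}\le2(1-e^{-\sqrt{2z}})$, as one checks separately for $z\le2$ and
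$z>2$. With $z=\nu T$, this gives
$(1-e^{-\nu T})\rho_\nu(y)\le2\rho_\nu(\sqrt T)$. Hence the integrand
differs from $\rho_\nu(y)$ by at most $3\rho_\nu(\sqrt T)$. Integration
over $p$ and $\nu$ yields Eq.~(\ref{multi.eq}).

The bound applies to buying at a constant rate $m_0$ from $t=0$ on. Indeed,
every classical solution of this problem, with $p$ continuous and
continuously differentiable for $t>0$, has a nondecreasing price. Suppose
instead that for some $\tau>0$ the maximum $d$ of $p(t-\tau)-p(t)$ on
$[0,T]$ is positive, and that it is first attained at $t_0$. The shifted
solution with price $\tilde p(t)=p(t-\tau)-d$ lies below $p$ before $t_0$
and touches it at $t_0$. By the maximum principle, each of its classes has
more sell orders at prices above $p$ and fewer buy orders at prices below
$\tilde p$. By Hopf's lemma \cite{Hopf}, its trading rate at $t_0$ strictly
exceeds $m_0$. But that rate is either $0$ or $m_0$, a contradiction.

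In \cite{BB18}, the turnover density $s_\nu/\sqrt{2\nu}$ is proportional to
$\nu^{\eta-1}e^{-\nu t_c}$, with a cutoff $t_c$ and $0<\eta<1/2$
\cite{notation}. Rescaling $\nu$ by $\gamma^{-2}$ shows that
$\rho_{\rm book}\propto\gamma^{1-2\eta}$ at large depth. Now let
$T\to\infty$ with $Q=m_0T$. If $G/\sqrt T$ stayed bounded along a sequence,
Eq.~(\ref{multi.eq}) would give $Q=O(T^{1-\eta})$, which is false.
Therefore $G/\sqrt T\to\infty$, and the right-hand side of
Eq.~(\ref{multi.eq}) is negligible compared to $Q_{\rm book}(G)$. We
conclude that, asymptotically,
\begin{equation}
Q_{\rm book}(G)/Q\to1,\qquad G\propto Q^{1/(2-2\eta)},
\end{equation}
with a prefactor that does not depend on $m_0$.

The scaling approximation of \cite{BB18} gives
$G\propto m_0^{1/2}T^{(1+\eta)/2}$ instead. For the value $\eta=1/4$,
chosen there to make prices diffusive, its exponent is $5/8$ while the
exact one is $2/3$. The approximation treats all classes with $\nu<1/T$ as
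linear books. Those with $G^{-2}\ll\nu\ll1/T$, however, have saturated at
depths much smaller than $G$.

We note that concave impact has also been derived from other mechanisms.
Nadtochiy \cite{Nad20} proves for a large tick model that the marginal
impact is smaller at the end of a long order than at its start. Itkin
\cite{Itkin26} obtains a square root regime from a counterflow with
activation thresholds at constant displayed depth. Neither calculates the
impact from the shape of the book.

Our results are statements about the model (\ref{dyn.eq}), and we have not
tested them on new data. As in \cite{WR}, the theoretical impact is the
inverse of an average volume. For the regression $\langle G\rangle_Q$ in a
noisy market, we have proved only the sum rule (\ref{sumrule.eq}). The
linear feedback law is meaningful as long as the densities stay
nonnegative. This restriction is absent if $k=0$ and latent orders are
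included in $s$. We have not proved existence of the constant rate solution
considered in \cite{BB18}.

In summary, we have replaced the empirical balance between book, order flow
and feedback by an exact relation for diffusive order books. Without
feedback, one class of orders absorbs at most twice its peak density per
unit of steady return. Feedback acts as a latent book, and the stationary
impact is concave for all cancellation profiles precisely when the
effective profile $r$ is nondecreasing. For depth independent cancellation,
a corresponding monotonicity condition gives concavity for a random walk
price in any finite interval. With many time scales, the impact of a large
order approaches the virtual impact of the total latent book.

\begin{thebibliography}{99}
\bibitem{notation} Our $\eta$ is $\alpha+\zeta$ in the eprint version of
\cite{BB18}. The model is defined by Eqs.~(25) and (26) there, and the
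approximate impact is given in Eqs.~(38) and (39b).
\end{thebibliography}

\end{document}
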